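\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ncr}{\mathit{cr}}
\newcommand{\rcr}{\overline{\mathit{cr}}}
\newcommand{\iocr}{\mathit{iocr}}
\newcommand{\wcr}{\mathit{wcr}}

\title{Crossing Number and Pathwidth: The Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing the crossing number of a simple graph is known to be NP-hard for pathwidth~13 and for treewidth~9. For pathwidth~3, the known algorithms are exact on maximal graphs and give a 2-approximation otherwise.

We close this gap from both sides. The crossing number of \emph{every} simple graph of pathwidth at most~3 is given by a formula that can be evaluated in linear time, and it is attained by a straight-line drawing. The problem is NP-complete for simple graphs that have pathwidth at most~4 and treewidth at most~3. Unless $\mathrm P=\mathrm{NP}$, neither width can be lowered.

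For maximal graphs of arbitrary pathwidth $w$, we also replace the known approximation ratio $4w^3$ by an absolute constant.
\end{abstract}

\section{Introduction}

The crossing number $\ncr(G)$ is the least number of edge crossings in a drawing of $G$ in the plane; see~\cite{survey} for its many variants. It is NP-hard to compute~\cite{GJ}, and even APX-hard~\cite{Cabello}. A subpolynomial approximation ratio is known for graphs of low degree~\cite{CT}. Exact algorithms for classes of unbounded crossing number are rare. One of them, by Hlin\v{e}n\'y and Sankaran~\cite{HSank}, handles simple graphs with a small vertex cover.

Path decompositions were brought to the problem by Biedl, Chimani, Derka and Mutzel~\cite{BCDM}. They gave an exact linear-time algorithm for maximal graphs of pathwidth~3, a 2-approximation for all graphs of pathwidth~3, and a $4w^3$-approximation for maximal graphs of pathwidth~$w$. They asked whether the factor~2 can be improved, whether unweighted graphs of bounded pathwidth are hard, and whether tree decompositions can be used as well. Hlin\v{e}n\'y and Khazaliya~\cite{HK} proved NP-hardness for multigraphs of pathwidth~12, and for simple graphs of pathwidth~13 and treewidth~9. To our knowledge these are the best bounds so far. They leave open the pathwidths from 3 to 12 and the treewidths from 3 to 8.

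\paragraph{Contribution.}
We settle all of these cases. For every simple graph $G$ of pathwidth at most~3 we show (Section~\ref{sec:exact}):
\begin{itemize}
\item The \emph{exact} value of $\ncr(G)$ can be computed in linear time.
\item This value equals both the rectilinear and the independent odd crossing number.
\end{itemize}
One step further the problem is hard (Section~\ref{sec:hard}):
\begin{itemize}
\item It is NP-complete for simple graphs that simultaneously have pathwidth at most~4, treewidth at most~3, treedepth at most~6, and a feedback vertex set of size~3.
\item It is NP-complete for 3-trees, that is, for \emph{maximal} graphs of treewidth~3.
\item The rectilinear crossing number is NP-hard on both classes.
\end{itemize}
Graphs of treewidth at most~2 are planar, so this determines the threshold for both widths. Finally, in Section~\ref{sec:approx} we approximate the crossing number of maximal pathwidth-$w$ graphs within a factor that does not depend on~$w$.

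Our drawings in Sections~\ref{sec:exact} and~\ref{sec:approx} are adaptations of those in~\cite{BCDM}, from which we also take anchor-triplets, singletons and the age-order. The main gain there lies in the lower bounds. Our reduction uses two poles to turn crossings into the cost of a linear arrangement, as Garey and Johnson did~\cite{GJ}. Forcing an order by edge weights goes back to~\cite{HSal} and is central in~\cite{HK}; forcing a balanced split by a quadratic cost appears in the weak hardness proof of~\cite{BCDM}. We obtain both effects from Smith's ratio rule~\cite{Smith} for scheduling on two machines~\cite{BCS}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and unweighted unless stated otherwise, and $n$ is the number of vertices. In a drawing, edges are simple curves that avoid all vertices except their ends and meet in finitely many proper crossings. The \emph{rectilinear} crossing number $\rcr(G)$ allows only straight-line drawings. In these we count crossing pairs of edges, since a small perturbation removes multiple points. A \emph{conflict} is a pair of edges that have no common end and cross an odd number of times. The \emph{independent odd} crossing number $\iocr(G)$ is the least number of conflicts in a drawing. Thus $\iocr(G)\le\ncr(G)\le\rcr(G)$.

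We use the Hanani--Tutte theorem~\cite{Tutte} in the following form: every drawing of a subdivision of $K_{3,3}$ has a conflict whose edges lie on two subdivided edges without a common end. We write
\[
Z(m)=\Big\lfloor\frac m2\Big\rfloor\Big\lfloor\frac{m-1}2\Big\rfloor
=\binom{\lceil m/2\rceil}{2}+\binom{\lfloor m/2\rfloor}{2}
=\binom m2-\Big\lfloor\frac{m^2}{4}\Big\rfloor .
\]

A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. Its width is the largest bag size minus one, and the \emph{pathwidth} is the least possible width. If $n>w$, a decomposition of width at most $w$ can be made \emph{smooth}: all bags have $w+1$ vertices, and consecutive bags share exactly $w$.

\paragraph{Anchor sequences.}
An \emph{anchor sequence} of $G$ consists of vertex triples $T_1,\dots,T_\kappa$ and possibly empty vertex sets $S_1,\dots,S_\kappa$ with these properties:
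\begin{itemize}
\item $T_{i+1}=(T_i\setminus\{x_i\})\cup\{y_i\}$, where $x_i\in T_i$ and $y_i\notin T_1\cup\dots\cup T_i$.
\item The sets $S_i$ partition the vertices that lie in no triple. All neighbours of a vertex of $S_i$ lie in $T_i$. We call the vertices of $S_i$ \emph{singletons}.
\item Every edge not incident to a singleton either lies inside some $T_i$ or is a \emph{link} $x_iy_i$.
\end{itemize}
Links, and edges inside the triples, may be absent. A smooth decomposition of width~3 yields an anchor sequence: take as triples the distinct intersections of consecutive bags, or any three vertices if there is only one bag. The reverse of an anchor sequence is again one.

Let $V_i^-$ and $V_i^+$ be the sets of vertices outside $T_i$ that lie in $T_h\cup S_h$ for some $h<i$ and some $h>i$, respectively. The sets $V_i^-$, $S_i$, $V_i^+$ partition $V(G)\setminus T_i$, and no edge joins two of them.

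A component of $G-T_i$ is \emph{full} if each vertex of $T_i$ has a neighbour in it. Let $m_i$ be the number of full components of $G-T_i$, and put
\[
\Phi(G)=\sum_{i=1}^{\kappa}Z(m_i).
\]
We have $m_i=L_i+\ell_i+R_i$, where the three terms count the full components in $V_i^-$, $S_i$ and $V_i^+$. The only possible neighbour of $y_{i-1}$ in $V_i^-$ is $x_{i-1}$, so $L_i\le1$. Symmetrically $R_i\le1$, and $R_i=1$ requires the link $x_iy_i$. Also $L_1=R_\kappa=0$.

Let $\Gamma_i$ be the graph on $T_i$ in which two vertices are adjacent if $G$ joins them by an edge or by a path with interior in $V_i^-\cup S_i$.

\begin{observation}\label{obs:local}
Let $i<\kappa$.
\begin{enumerate}
\item[(a)] $L_{i+1}=1$ if and only if the link $x_iy_i$ is present and $x_i$ has degree~2 in $\Gamma_i$.
\item[(b)] $\Gamma_{i+1}$ arises from $\Gamma_i$ as follows. Add $y_i$, the set $S_{i+1}$, and all edges of $G$ from these vertices to $T_i\cup T_{i+1}$. Then, for each vertex of $\{x_i\}\cup S_{i+1}$, join its neighbours pairwise and delete it.
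\item[(c)] The numbers $m_h$ with $h>i$ are determined by $\Gamma_i$ and the edges with an end in $V_i^+$.
\end{enumerate}
\end{observation}
\begin{proof}
We have $V_{i+1}^-=V_i^-\cup S_i\cup\{x_i\}$. A full component in this set must contain $x_i$ and use the link. The component of $x_i$ is adjacent to a vertex $p\in T_i\cap T_{i+1}$ exactly if $x_ip\in\Gamma_i$. This proves~(a). For~(b), split each path at $x_i$ if it passes through that vertex. Part~(c) follows by induction from (a) and (b), as $\ell_h$ and $R_h$ depend only on edges with an end in $V_i^+$.
\end{proof}

\section{Exact Algorithm for Pathwidth-3 Graphs}\label{sec:exact}

Fix a graph $G$ with an anchor sequence. We first draw $G$ with at most $\Phi(G)$ crossings and then show that no drawing does better.

\subsection{Upper-bounding the number of crossings}

All drawings in this subsection are straight-line. A set of at most two vertices is \emph{exposed} if some line passes through it and has all other vertices strictly on one side. Subsets of exposed sets are exposed. We use three operations.

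\medskip\noindent\textbf{Insertion.}
Let $N$ be a clique with $|N|\le2$ whose edge, if it has one, is uncrossed. A new vertex with neighbourhood $N$ can be added without new crossings: put it close to the midpoint of $N$, or at any free point if $N=\emptyset$. By choosing the side, we can keep a given exposed set exposed, or stay inside a triangle that bounds the drawing.

If $N$ itself is exposed, we can instead expose the new vertex and its edges. For $|N|=2$ put it just beyond the exposing line, for $|N|=1$ put it on that line, and for $N=\emptyset$ put it far away.

\medskip\noindent\textbf{Flattening.}
If $\{p,q\}$ is exposed, the drawing can be moved into any given triangle with base $pq$ without changing its crossings. Indeed, choose affine coordinates with $p=(-1,0)$, $q=(1,0)$, and with the apex and all other vertices in the half-plane $Y>0$. The projective map $(X,Y)\mapsto(X,Y)/(1+tY)$ fixes $p$ and $q$ and preserves segments in $Y\ge0$. As $t\to\infty$, all other vertices tend to the origin from above.

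\medskip\noindent\textbf{Filling.}
Suppose that $K_4$ is drawn with $y$ inside the triangle $xpq$, and that the triangles $xyp$ and $xyq$ are empty. Within these two triangles we can add $\alpha$ vertices adjacent to $x,p,q$ and $\beta$ vertices adjacent to $y,p,q$, creating
\begin{equation}\label{eq:fill}
\binom{\alpha+1}{2}+\binom{\beta+1}{2}
\end{equation}
crossings and crossing no old edge except $xy$.

To do so, put the new vertices inside $xyp$, on a short segment that is parallel to $xy$ and close to its midpoint. The first group takes the end nearer to $x$. The new edges to $p$ are uncrossed, and each new edge to $q$ crosses $xy$. A new edge from a vertex $z$ to $x$ crosses the edges to $q$ of exactly those new vertices that are nearer to $x$ than $z$ is. The same holds for $y$. There are no other crossings, so the total is $\alpha+\beta+\binom\alpha2+\binom\beta2$.

\begin{lemma}\label{lem:upper}
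Put $\Phi'=\sum_{i\ge2}Z(m_i)$.
\begin{enumerate}
\item[(A)] For every clique $Q\subset T_1$ with $|Q|\le2$, there is a straight-line drawing of $G$ with at most $\Phi(G)$ crossings in which $Q$ is exposed and no edge inside $T_1$ is crossed.
\item[(B)] If $T_1$ induces a triangle, there is a straight-line drawing of $G$ with at most $\binom{\ell_1+R_1}{2}+\Phi'$ crossings in which all other vertices lie inside this triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both statements together by induction on $n$, for all anchor sequences. The case $n=3$ is trivial. Auxiliary edges are erased once a drawing is complete.

Suppose that some $s\in S_1$ has degree at most~2. Delete $s$, and join its neighbours if there are two. This preserves $\Gamma_1$, $\ell_1$ and $R_1$, and hence all $m_i$ by Observation~\ref{obs:local}. Draw the smaller graph by induction and insert $s$. So we may assume that every vertex of $S_1$ has degree~3.

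If $\kappa\ge2$, we write $T_1=\{x,p,q\}$ and $T_2=\{y,p,q\}$. Both parts rely on the following claim.

\medskip\noindent
$(*)$ \emph{If $T_1$ induces a triangle and the link $xy$ is present, then $G$ can be drawn inside $T_1$ with at most $\binom{\ell_1+1}{2}+\Phi'$ crossings, none of them on an edge inside $T_2$.}

\medskip
Here $L_2=1$ and $\Gamma_2$ is complete. Let $\beta=\lceil m_2/2\rceil-1$. Since $1\le m_2\le\ell_2+2$, we have $0\le\beta\le\ell_2$. Delete $x$, $S_1$, and $\beta$ full singletons of $S_2$, and complete $T_2$ to a triangle. The remaining graph has an anchor sequence starting at $T_2$, and the numbers $m_i$ with $i\ge3$ are unchanged. As $\ell_2-\beta+R_2=\lfloor m_2/2\rfloor$, part~(B) draws it inside $T_2$ with at most $\binom{\lfloor m_2/2\rfloor}{2}+\sum_{i\ge3}Z(m_i)$ crossings. Place $x$ so that $y$ lies inside $xpq$. Then restore the singletons by filling with $\alpha=\ell_1$ and the chosen $\beta$. By~\eqref{eq:fill} this adds $\binom{\ell_1+1}{2}+\binom{\lceil m_2/2\rceil}{2}$ crossings, which proves~$(*)$.

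\medskip\noindent\textbf{Part (A).}

\emph{Case 1: $S_1=\emptyset$ and $\deg(x)=3$.}
Add the edge $pq$ if it is missing. This changes no $m_i$, because $L_2=1$ and $\Gamma_2$ is complete either way. Now $(*)$ gives at most $\Phi'\le\Phi(G)$ crossings. The triangle $T_1$ bounds the drawing, so $Q$ is exposed. No edge inside $T_1$ or $T_2$ is crossed.

\emph{Case 2: $S_1=\emptyset$ and $\deg(x)\le2$.}
Let $N\subset T_2$ be the neighbourhood of $x$. Delete $x$, make $N$ a clique, and drop $T_1$ from the sequence. This preserves $\Gamma_2$ and all $m_i$ with $i\ge2$. If $x\notin Q$, apply~(A) with $Q$ and insert $x$, keeping $Q$ exposed. If $x\in Q$, then $Q\subseteq N\cup\{x\}$. In that case apply~(A) with $N$, and insert $x$ so that it and its edges are exposed. In both cases the edges inside $T_1$ are uncrossed.

\emph{Case 3: $S_1\ne\emptyset$.}
Choose $s\in S_1$ and a pair $P$ with $Q\subseteq P\subset T_1$. Remove $s$ from $S_1$, and prepend the triple $P\cup\{s\}$, with no singletons, to the sequence. The new triple has at most one full component, so $\Phi(G)$ is unchanged. We are now in Case~1, and the old $T_1$ is the second triple. Hence its edges are uncrossed.

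\medskip\noindent\textbf{Part (B).}

\emph{Case 1: $R_1=0$ and $S_1\ne\emptyset$.}
Draw $G-S_1$ by~(B). This costs at most $\Phi'$ crossings, as $\Gamma_1$ remains complete. No component of $G[V_1^+]$ is full, so we can assign each one to a side of $T_1$ whose ends include all its neighbours. For each side, take the subdrawing formed by that side and its components. The side is exposed in it.

Now draw $T_1$ and $S_1$ alone: put one vertex of $S_1$ inside the triangle, and add the others by filling with $\alpha=\ell_1-1$ and $\beta=0$. This creates $\binom{\ell_1}{2}$ crossings and leaves the three sides uncrossed. Flatten the three subdrawings into thin empty triangles along their sides.

\emph{Case 2: $R_1=1$ or $S_1=\emptyset$, and the link $xy$ is present.}
Then $\binom{\ell_1+1}{2}=\binom{\ell_1+R_1}{2}$, and $(*)$ applies.

\emph{Case 3: $R_1=1$ or $S_1=\emptyset$, and the link is absent.}
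Then $R_1=0$, so $S_1=\emptyset$, and $x$ is adjacent only to $p$ and $q$. As in Case~2 of part~(A), we have $\Phi(G-x)=\Phi'$. Draw $G-x$ by~(A) with $Q=\{p,q\}$, and flatten it into the triangle $xpq$.
\end{proof}

\subsection{Lower-bounding the crossing number}

Every triple $T_i$ carries a subdivision of $K_{3,m_i}$, but these subdivisions may share crossings. This sharing is the source of the factor~2 in~\cite{BCDM}. We avoid it by deleting edges as we count. At each triple we keep one earlier component, which is enough to preserve all later values $m_h$.

\begin{lemma}\label{lem:lower}
Every drawing of $G$ has at least $\Phi(G)$ conflicts.
\end{lemma}
\begin{proof}
We use induction on the number of edges, with the anchor sequence fixed. If all $m_i\le2$, then $\Phi(G)=0$. Otherwise let $i$ be the first index with $m:=m_i\ge3$. Number the full components $D_1,\dots,D_m$ of $G-T_i$ so that $D_1,\dots,D_{m-1}$ lie in $V_i^-\cup S_i$. For each $j$, choose a subdivided claw $Y_j$ whose leaves are the vertices of $T_i$ and whose other vertices lie in $D_j$.

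Define a graph $X$ on $\{1,\dots,m\}$ by joining $j$ and $k$ if an edge of $Y_j$ is in conflict with an edge of $Y_k$. Any three of the claws form a subdivision of $K_{3,3}$. By the Hanani--Tutte theorem, $X$ therefore has no independent set of size~3. Mantel's theorem, applied to the complement, shows that any $k$ vertices of $X$ span at least $Z(k)$ edges.

We claim that for some $j<m$, the graph $X$ has at least $Z(m)$ edges other than $jm$. If some pair $jm$ is not an edge, take that $j$. Otherwise take $j=1$. The number of edges other than $jm$ is then at least
\[
Z(m-1)+(m-2)\ \ge\ Z(m-1)+\Big\lfloor\frac{m-1}{2}\Big\rfloor\ =\ Z(m).
\]

Delete from $G$ all edges that have an end in some $D_k$ with $k\notin\{j,m\}$, and call the result $G'$. The claws are edge-disjoint, so this destroys at least $Z(m)$ conflicts. Because of $D_j$, the graph $\Gamma_i$ is complete in both $G$ and $G'$. No edge with an end in $V_i^+$ was deleted. By Observation~\ref{obs:local}(c), all $m_h$ with $h>i$ are unchanged. The indices $h<i$ contribute nothing to $\Phi(G)$, so $\Phi(G')\ge\Phi(G)-Z(m)$. The induction hypothesis for $G'$ completes the proof.
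\end{proof}

\begin{theorem}\label{thm:exact}
Let $G$ be a simple graph of pathwidth at most~3 with $n\ge4$. For every anchor sequence of $G$,
\[
\iocr(G)=\ncr(G)=\rcr(G)=\sum_{i=1}^{\kappa}\Big\lfloor\frac{m_i}2\Big\rfloor\Big\lfloor\frac{m_i-1}2\Big\rfloor ,
\]
where $m_i$ is the number of components of $G-T_i$ adjacent to all three vertices of $T_i$. This value can be computed from $G$ in linear time.
\end{theorem}
\begin{proof}
The equalities follow from Lemma~\ref{lem:upper}(A) with $Q=\emptyset$ and Lemma~\ref{lem:lower}. A path decomposition of width at most~3 can be found in linear time~\cite{Bod,BK}, and it can be smoothed and turned into an anchor sequence in linear time. The $\ell_i$ are read off from the degrees. One sweep using Observation~\ref{obs:local}(a) and (b) computes all $L_i$, and a sweep of the reversed sequence computes all $R_i$.
\end{proof}

\section{NP-Hardness for Pathwidth 4 and Treewidth 3}\label{sec:hard}

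We reduce from \textsc{Positive 2-in-4-Sat}. An instance has variables $1,\dots,\nu$ and clauses $1,\dots,\mu$. Each clause is a list of four variables, not necessarily distinct. We ask for an assignment that makes exactly two entries of every clause true.

This problem is NP-complete by Schaefer's dichotomy theorem~\cite{Schaefer}. Indeed, the relation ``exactly two of four'' contains no constant tuple and is not closed under conjunction, disjunction or majority. Having six elements, it is not affine either. We assume that each variable $x$ has $d_x\ge1$ occurrences.

\subsection{Arranging a tree}

We build a tree $F$ with root $c$ and edge weights $\gamma$. Its other vertices are called \emph{jobs}. Each job $j$ has a \emph{mass} $\omega(j)$, a \emph{rank} $\rho(j)$, and the \emph{size} $s(j)=\omega(j)\rho(j)$.
\begin{itemize}
\item For each variable $x$ there is a leaf $z_x$ of mass $d_x$ and rank $x$, with $\gamma(cz_x)=d_x$.
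\item For each occurrence $o$ of a variable $x$ in a clause $C$ there is a path $c\,u_o\,v_o$, with $\gamma(cu_o)=2$ and $\gamma(u_ov_o)=1$. Both jobs have mass~1. Their ranks are $\rho(u_o)=x$ and $\rho(v_o)=\nu+C$.
\end{itemize}
An \emph{arrangement} is a linear order of $V(F)$. Let $B(j,k)$ be the total size of the jobs strictly between the vertices $j$ and $k$. The \emph{cost} of the arrangement is $\sum_{jk\in E(F)}\gamma(jk)B(j,k)$.

For $1\le r\le\nu+\mu$, put $M_r=\sum_{\rho(j)\ge r}\omega(j)$ and $Q_r=\sum_{\rho(j)\ge r}\omega(j)^2$. Both numbers are even, so
\[
K=\sum_r\Big(\frac{M_r^2}{4}-\frac{Q_r}{2}\Big)-\sum_o s(u_o)
\]
is an integer.

\begin{lemma}\label{lem:arr}
There is an arrangement of cost at most $K$ if and only if the instance is satisfiable. Moreover, in any such arrangement each $u_o$ lies between $c$ and $v_o$.
\end{lemma}
\begin{proof}
Fix an arrangement. For each occurrence $o$ we have
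\[
B(c,v_o)\le B(c,u_o)+s(u_o)+B(u_o,v_o),
\]
with equality exactly if $u_o$ lies between $c$ and $v_o$. Summing over all $o$ gives
\begin{equation}\label{eq:one}
\text{cost}\ \ge\ \sum_j\omega(j)B(c,j)-\sum_o s(u_o).
\end{equation}
Two jobs $j,k$ on the same side of $c$, with $k$ nearer to $c$, contribute $\omega(j)\omega(k)\rho(k)$ to the first sum. Jobs on opposite sides contribute nothing. Hence
\begin{equation}\label{eq:two}
\sum_j\omega(j)B(c,j)\ \ge\sum_{\{j,k\}\text{ on the same side}}\omega(j)\,\omega(k)\min\{\rho(j),\rho(k)\},
\end{equation}
with equality exactly if, on each side, the ranks never decrease as we move away from $c$.

Let $A_r$ and $A'_r$ be the total masses of the jobs of rank at least $r$ to the left and to the right of $c$. The minimum in~\eqref{eq:two} counts the values of $r$ for which both ranks are at least $r$. So the right-hand side of~\eqref{eq:two} equals
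\[
\sum_r\frac{A_r^2+A_r'^2-Q_r}{2}=\sum_r\Big(\frac{M_r^2}{4}-\frac{Q_r}{2}\Big)+\frac14\sum_r(A_r-A'_r)^2 .
\]
Thus the cost is at least $K$, and it equals $K$ exactly if the following three conditions hold:
\begin{enumerate}
\item[(i)] Each $u_o$ lies between $c$ and $v_o$.
\item[(ii)] On each side, the ranks never decrease away from $c$.
\item[(iii)] For each rank, the two sides receive the same mass of jobs of that rank.
\end{enumerate}

Assume these conditions. By (iii) for rank $x$, all jobs $u_o$ of the variable $x$ lie on the side opposite to $z_x$. Call $x$ true if that side is the right one. By (i), each $v_o$ lies on the same side as $u_o$. By (iii) for rank $\nu+C$, exactly two entries of the clause $C$ are true.

Conversely, take a satisfying assignment. Put the jobs $u_o,v_o$ of true variables on the right, those of false variables on the left, and each $z_x$ opposite to the occurrences of $x$. Sort both sides by rank. Then (ii) and (iii) hold, and (i) follows from $\rho(u_o)<\rho(v_o)$.
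\end{proof}

\subsection{From arrangements to drawings}

In a weighted graph, a crossing costs the product of the weights of its two edges. Let $\wcr$ denote the least total cost of a drawing. Put $N=|K|+1$. The weighted graph $H$ consists of $F$, two new vertices $a$ and $b$, and the following edges:
\begin{itemize}
\item for each job $j$, the edges $aj$ and $bj$, both of weight $Ns(j)$;
\item the edge $ab$, of weight $N^2$.
\end{itemize}

\begin{lemma}\label{lem:H}
If $\wcr(H)\le NK$, then the instance is satisfiable. If the instance is satisfiable, then $H$ has a drawing of cost $NK$ in which $ab$ has one bend and all other edges are straight.
\end{lemma}
\begin{proof}
Take a drawing of cost at most $NK<N^2$, viewed on the sphere. The edge $ab$ is uncrossed, and no two edges incident to $a$ or $b$ cross each other. So the paths $a\,j\,b$ cut the complement of $ab$ into a linear sequence of strips, and $c$ lies in one of them. This defines an arrangement.

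If a job $j$ lies strictly between the ends of an edge $e$ of $F$, then the cycle $a\,j\,b$ separates these ends. Hence $e$ crosses $aj$ or $bj$, at cost $N\gamma(e)s(j)$. The arrangement therefore costs at most $K$, and Lemma~\ref{lem:arr} applies.

Conversely, take an arrangement of cost $K$. Give the vertices of $F$ distinct abscissae in this order, with $c$ at the origin. Put each root-to-leaf path on its own non-vertical line through the origin. Since $u_o$ lies between $c$ and $v_o$, this is a plane drawing of $F$. Put $a=(0,h)$ and $b=(0,-h)$ with $h$ large. Then the paths $a\,j\,b$ meet only at their ends. Such a path crosses an edge of $F$ once if $j$ lies strictly between the ends of that edge, and otherwise not at all. Finally, draw $ab$ with one bend far to the right. The total cost is $NK$.
\end{proof}

To \emph{expand} an edge of weight $k$ is to replace it by $k$ paths of length two with the same ends. We need two standard facts.

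First, expanding edges does not decrease the weighted crossing number. Given a drawing of the expanded graph, keep one uniformly random path for each expanded edge, independently, and shortcut its self-crossings. The expected cost of the result is at most the cost of the given drawing.

Second, consider the drawing of Lemma~\ref{lem:H}. We can expand a straight edge by placing the new vertices on a short transversal segment, away from all crossings. For $ab$ we place them on a short horizontal segment at the bend. The new edges are straight, and the cost is unchanged.

\begin{theorem}\label{thm:hard}
Deciding whether $\ncr(G)\le k$ is NP-complete for simple graphs $G$ that have pathwidth at most~4, treewidth at most~3, treedepth at most~6, and a feedback vertex set of size~3. Deciding whether $\rcr(G)\le k$ is NP-hard for the same graphs.
\end{theorem}
\begin{proof}
The first problem is in NP~\cite{GJ}. Obtain $G$ from $H$ by expanding every edge except the edges $u_ov_o$, which have weight~1. All weights are polynomially bounded, so $G$ is a simple graph of polynomial size. By Lemma~\ref{lem:H} and the two facts above, $\rcr(G)\le NK$ if the instance is satisfiable, and $\ncr(G)>NK$ otherwise.

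The graph $H-\{a,b\}$ is a tree, so $H$ has treewidth at most~3. Expanding an edge only requires additional bags of size~3, so the same holds for $G$. Each component of $G-\{a,b,c\}$ is an isolated vertex, a star with centre $z_x$, or a double star with centres $u_o$ and $v_o$. This forest has pathwidth at most~1 and treedepth at most~3. Adding $a,b,c$ raises each of these by at most~3.
\end{proof}

For treewidth, maximality does not help.

\begin{corollary}\label{cor:3tree}
On 3-trees, the crossing number problem is NP-complete and the rectilinear crossing number problem is NP-hard.
\end{corollary}
\begin{proof}
Extend $H$ to a 3-tree $H^+$ on the same vertices. Let $W$ be the total weight of $H$, let $q=|E(H)|+|E(H^+)|$, and let $M=q(3W+q)+1$. For each edge $xy$ of $H$, of weight $k$ say, add to $H^+$ a path on $Mk$ new vertices, all adjacent to $x$ and $y$. Join the first vertex of this path also to a common neighbour of $x$ and $y$ in $H^+$. The result $G^+$ is a 3-tree with at most $3MW+q$ edges.

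The graph $G^+$ contains the expansion of $H$ with all weights multiplied by $M$. So if the instance is unsatisfiable, then $\ncr(G^+)\ge M^2(NK+1)$.

If it is satisfiable, draw this expansion as above, with $M^2NK$ crossings. The added paths run along the short segments and are uncrossed. After a small perturbation, draw the remaining $q$ edges straight. They add at most $q(3MW+q)<M^2$ crossings, so $\rcr(G^+)<M^2(NK+1)$.
\end{proof}

\section{Approximation Algorithm for Maximal Graphs of Higher Pathwidth}\label{sec:approx}

Let $G$ be a \emph{maximal} graph of pathwidth $w\ge4$, meaning that every additional edge raises the pathwidth. All bags of a smooth decomposition are then cliques. Hence $G$ is an interval graph with largest clique size $w+1$ and with $wn-\binom{w+1}{2}$ edges.

Compute an interval representation~\cite{BL} and number the vertices $1,\dots,n$ by their left endpoints. This is the \emph{age-order}; smaller numbers are older. The younger neighbours of a vertex $v$ are then $v+1,\dots,r(v)$ for some $r(v)\ge v$. A vertex $t$ has at most $w$ older neighbours $p_1(t)<p_2(t)<\cdots$. Put $g_k(t)=t-p_k(t)$, so that $g_1(t)>g_2(t)>\cdots$.

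\paragraph{Drawing algorithm.}
We draw on a horizontal cylinder, which embeds in the plane. At first, each vertex $v$ is a horizontal segment $\sigma_v$ at height $v$, running from abscissa $v$ to $r(v)+\frac12$.

The edges from $t$ to its older neighbours leave $\sigma_t$ vertically, at distinct abscissae in $(t,t+\frac12)$. The only other segments over this range belong to these neighbours. The edge to $p_1(t)$ goes up and around the cylinder, so it meets no other segment. The other edges go straight down. Thus, for $k\ge3$, exactly $k-2$ of these edges cross $\sigma_{p_k(t)}$.

Now shrink each segment to its right end, extending the attached edges along it in parallel. An edge that crossed $\sigma_{p_k(t)}$ at time $t$ now crosses the edges attached further left on that segment. These join $p_k(t)$ to vertices that are at most $t$, so there are at most $w+g_k(t)$ of them. The drawing therefore has at most
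\begin{equation}\label{eq:alg}
\sum_t\sum_{k\ge3}(k-2)\big(w+g_k(t)\big)\ \le\ \frac{nw^3}{2}+\sum_tU_t
\end{equation}
crossings, where $U_t=\sum_{k\ge3}(k-2)g_k(t)$.

We group the neighbours of $t$ by age. Let $n_i(t)$ be the number of indices $k\ge3$ with $2^i\le g_k(t)<2^{i+1}$.

\begin{lemma}\label{lem:dyadic}
$U_t\le7\sum_{i\ge0}2^in_i(t)^2$.
\end{lemma}
\begin{proof}
Omit $t$ and put $\zeta_i=2^{i/2}n_i$. An index $k$ counted by $n_i$ satisfies $k-2\le\sum_{h\ge i}n_h$. By the Cauchy--Schwarz inequality,
\[
U_t\le2\sum_{i\le h}2^in_in_h=2\sum_{d\ge0}2^{-d/2}\sum_i\zeta_i\zeta_{i+d}\le\frac{2}{1-2^{-1/2}}\sum_i\zeta_i^2\le7\sum_i\zeta_i^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pack}
The following bounds hold.
\begin{enumerate}
\item[(a)] $n\le5\,\ncr(G)$ and $nw^3\le512\,\ncr(G)$.
\item[(b)] The sum of $2^in_i(t)^2$ over all pairs $(i,t)$ with $i\ge3$ and $n_i(t)\ge3$ is at most $324\,\ncr(G)$.
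\item[(c)] The sum of $g_3(t)$ over all $t$ with $g_3(t)\ge8$ is at most $36\,\ncr(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Euler's formula gives $\ncr(G)\ge|E|-3n+6\ge n-4\ge n/5$. For $w=4,5,6,7$ and $n\ge w+1$, the quantity $(|E|-3n+6)/n$ is at least $\frac15,\frac12,\frac67,\frac54$, respectively. In each case this exceeds $w^3/512$. For $w\ge8$ we have $|E|\ge wn/2\ge4n$, so the crossing lemma~\cite{AZ} gives $\ncr(G)\ge|E|^3/(64n^2)\ge nw^3/512$.

For the other parts we use two facts. First, for $\alpha,\beta\ge3$, counting copies of $K_{3,3}$ gives
\[
\ncr(K_{\alpha,\beta})\ge\frac{\binom\alpha3\binom\beta3}{(\alpha-2)(\beta-2)}\ge\frac{\alpha^2\beta^2}{81}.
\]
Second, suppose that some subgraphs of $G$ carry nonnegative weights, and that those containing any one edge have total weight at most~1. Then the weighted sum of their crossing numbers is at most $\ncr(G)$.

(b) For each such pair $(i,t)$, the $n_i(t)$ vertices in question form a biclique with the $2^{i-1}$ vertices in $(t-2^{i-1},t]$. Give it weight $2^{-i}$. Its weighted crossing number is at least $2^in_i(t)^2/324$.

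An edge $vs$ of this biclique, with $v<s$, satisfies $2^{i-1}<s-v<2^{i+1}$ and $s\le t<s+2^{i-1}$. A fixed edge thus allows at most two values of $i$, and at most $2^{i-1}$ values of $t$ for each. Its total weight is at most~1.

(c) For each such $t$, the vertices $p_1(t),p_2(t),p_3(t)$ form a biclique with the $\lceil g_3(t)/2\rceil$ vertices in $I_t=(t-g_3(t)/2,\,t]$. Give it weight $1/g_3(t)$. Its weighted crossing number is at least $g_3(t)/36$.

Fix an edge, and let $s$ be its younger end. It is used only for values $t$ with $s\in I_t$; let $t^*$ be the largest of these. Then $s-p_3(t^*)\ge t^*-s+1$. For $t\le t^*$, every neighbour of $t^*$ older than $t$ is also a neighbour of $t$, so $p_3(t)\le p_3(t^*)$. Consequently, every relevant $t$ satisfies
\[
g_3(t)\ge s-p_3(t^*)\ge t^*-s+1.
\]
There are at most $t^*-s+1$ such values of $t$, so the total weight of the edge is at most~1.
\end{proof}

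\begin{theorem}\label{thm:approx}
Given a maximal graph $G$ of any pathwidth $w\ge4$, the above algorithm finds a drawing with at most $7100\,\ncr(G)$ crossings. Its running time is polynomial in $n$, uniformly in $w$.
\end{theorem}
\begin{proof}
The running time is clear from the description. Split $\sum_t\sum_i2^in_i(t)^2$ into three parts.
\begin{itemize}
\item For fixed $t$ the numbers $g_k(t)$ are distinct, so $n_i(t)\le2^i$. The terms with $i\le2$ therefore sum to at most $73n\le365\,\ncr(G)$.
\item The terms with $i\ge3$ and $n_i(t)\ge3$ sum to at most $324\,\ncr(G)$.
\item A term with $i\ge3$ and $n_i(t)\in\{1,2\}$ is at most $4\cdot2^i$, and it occurs only if $8\le2^i\le g_3(t)$. For fixed $t$ these terms sum to at most $8g_3(t)$. In total they contribute at most $288\,\ncr(G)$.
\end{itemize}
By~\eqref{eq:alg} and Lemmas~\ref{lem:dyadic} and~\ref{lem:pack}(a), the number of crossings is at most $(256+7\cdot977)\,\ncr(G)=7095\,\ncr(G)$.
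\end{proof}

We have not optimized the constant. For small $w$, the ratio proved in~\cite{BCDM} remains the better one.

\section{Conclusions and Open Questions}

On simple graphs of pathwidth at most $w$, the crossing number problem is solvable in linear time if $w\le3$ and NP-complete if $w\ge4$. On graphs of treewidth at most $w$, it is trivial if $w\le2$ and NP-complete if $w\ge3$. The following questions remain open.
\begin{itemize}
\item Is there a constant-factor approximation for all graphs of pathwidth~$w$, for each fixed $w$? Theorem~\ref{thm:approx} needs maximality, and Theorem~\ref{thm:hard} excludes only exact algorithms.
\item Is the crossing number of maximal pathwidth-4 graphs computable in polynomial time?
\item What is the complexity for multigraphs of pathwidth~3, and for simple graphs with a feedback vertex set of size~2?
\end{itemize}

\end{document}
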